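# On the local model conjecture for moduli spaces of $p$-adic shtukas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gleason conjectured that the formal neighborhood of a closed point in an integral moduli space of $p$-adic shtukas is isomorphic to a formal neighborhood in the v-sheaf local model. For minuscule $\mu$ this is a form of Grothendieck–Messing theory, and it is known in many cases. We disprove the conjecture for every non-minuscule $\mu$, for all quasi-split groups, all parahoric levels and all isogeny classes. At hyperspecial level it fails at every closed point. The proof lets the leg approach characteristic $p$ along a Frobenius orbit and computes the limit of the Hodge filtration.

## 1. Introduction

The context is described informally in §1.1. The precise statements are in §1.2, which can be read on its own.

### 1.1. Soft introduction

By Grothendieck–Messing theory, deformations of a $p$-divisible group are controlled by deformations of its Hodge filtration. Rapoport and Zink [RZ] deduced that their moduli spaces have the same completed local rings as certain projective schemes defined by linear algebra, the local models. Over local function fields, Hartl and Viehmann [HV] proved an analogous statement for shtukas bounded by an arbitrary cocharacter $\mu$.

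In mixed characteristic, $p$-divisible groups only account for minuscule $\mu$. Nevertheless, both the moduli space and the local model exist for every $\mu$ as v-sheaves [SW], [AGLR], and both have formal neighborhoods [Gle24]. Gleason conjectured that the local model theorem holds in this generality [Gle21, Conjecture 1].

For minuscule $\mu$ there has been much progress. Pappas and Rapoport [PR24], [PR26] treated data of abelian type, Bartling [Bar] and Ito [Ito] treated hyperspecial level, and Takaya [Tak] treated parahorics contained in a hyperspecial one. For general $\mu$, Gleason constructed a v-sheaf that is a torsor over both formal neighborhoods, under the same connected group [Gle21, Theorem 3]. He also records the expectation that the conjecture holds beyond the minuscule case. As far as we know, no such case had been decided.

We show that the expectation fails. The following informal picture, which is not used in the proofs, explains why. Take $G=\mathrm{GL}_2$ and $\mu=(2,0)$. Near a smooth point, the local model looks like $W/\xi^2$, where $\xi$ is the equation of the leg. The cosets of $\xi W$ foliate it by curves, which we call vertical. In characteristic zero this foliation is intrinsic, because all functions are constant along it. As the leg tends to characteristic $p$, it tends to the foliation of $W/p^2$ by the cosets of $pW$, whichever path the leg takes.

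The deformation space of an ordinary shtuka is instead a quotient of the Banach–Colmez space of sections of $\mathcal O(2)$ on the Fargues–Fontaine curve. Its vertical curves are the fibers of evaluation at the leg. The leg can tend to characteristic $p$ while its image on the curve stays fixed. So here the limiting foliation depends on the path.

### 1.2. Technical introduction

Let $G$ be a reductive group over $\mathbb Q_p$ with parahoric model $\mathcal G$. Let $\mu$ be a conjugacy class of cocharacters with reflex field $E$, and let $b\in B(G,\mu)$. Let $F$ be a complete extension of $\breve E$ with algebraically closed residue field $k$.

We write $\mathrm{Sht}_\mu(b)$ for the integral moduli space of $\mathcal G$-shtukas and $\mathcal M_\mu$ for the local model, both over $\operatorname{Spd}O_F$. Their reduced loci are the affine Deligne–Lusztig variety $X_\mu(b)$ and the admissible locus $\mathcal A_\mu$. All morphisms between these v-sheaves are understood to be over $\operatorname{Spd}O_F$.

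**Conjecture 1.1** ([Gle21, Conjecture 1]). *For every $x\in X_\mu(b)(k)$ there are a point $y\in\mathcal A_\mu(k)$ and an isomorphism of formal neighborhoods*
$$\widehat{\mathrm{Sht}_\mu(b)}_{/x}\simeq\widehat{\mathcal M_\mu}_{/y}.$$

#### 1.2.1. The main theorem

An element of $B(G,\mu)$ is *$\mu$-ordinary* if its Newton point is the Galois average $\mu^\diamond$. Such an element exists whenever $G$ is quasi-split.

**Theorem 1.2.** *Suppose that $\mu$ is not minuscule.*

1. *If $G$ is quasi-split, or more generally if $B(G,\mu)$ has a $\mu$-ordinary element, then Conjecture 1.1 is false for every $\mathcal G$, every $b\in B(G,\mu)$ and every $F$.*
2. *If $G$ is split, or if $\mathcal G$ is very special (for example hyperspecial), then it fails at every $x\in X_\mu(b)(k)$.*

For $\mathcal G$ reductive, $\mu$ minuscule and $k=\overline{\mathbb F}_p$, Ito [Ito, §5] shows that the formal neighborhood of $x$ is represented by a power series ring in $\dim\mathcal A_\mu$ variables. Hence the hyperspecial case is now completely settled.

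**Corollary 1.3.** *Let $\mathcal G$ be reductive, let $k=\overline{\mathbb F}_p$, and let $x\in X_\mu(b)(k)$. Conjecture 1.1 holds at $x$ if and only if $\mu$ is minuscule.*

Theorem 1.2 follows from a statement about arbitrary morphisms, valid for all $G$. The *ordinary locus* is the part of the special fiber of $\mathrm{Sht}_\mu(b)$ where the shtuka, completed along $p=0$, has Newton point $\mu^\diamond$.

**Theorem 1.4.** *Let $\mu'$ be any non-minuscule cocharacter of $G$, and let $U\subset\mathcal M_{\mu'}$ be an open subsheaf. Let $f:U\to\mathrm{Sht}_\mu(b)$ be a morphism whose image meets the ordinary locus. Then, for some algebraically closed perfectoid field $C$, uncountably many $C$-points of the special fiber of $U$ have the same image under $f$.*

Since $\mu'$ is unrelated to $\mu$, the usual sign ambiguity between $\mu$ and $\mu^{-1}$ plays no role.

**Remark 1.5.** The failure is not always visible in the special fiber. Let $G$ be the Weil restriction of $\mathrm{GL}_2$ from a ramified quadratic extension. The cocharacters $\mu=((2,0),(0,0))$ and $\mu_1=((1,0),(1,0))$ have the same admissible set. They therefore define the same special fibers on both sides of Conjecture 1.1. For $\mu_1$ the conjecture holds by [RZ] and [SW, §25.1], while for $\mu$ it fails.

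**Remark 1.6.** We make no claim about formal neighborhoods that miss the ordinary locus. In particular, we do not treat those data for non-quasi-split groups that have no $\mu$-ordinary element.

#### 1.2.2. Why does $f$ identify points?

In §3 we construct an uncountable set of points in the special fiber of $U$. However the leg approaches characteristic $p$, any two of these points are limits of pairs that no map to projective space can separate. In particular, $f$ sends such pairs to shtukas with the same Hodge filtration.

In §4 we let the leg run through the Frobenius orbit of a point $z$. If the shtukas converge to an ordinary one, we show that their Hodge filtrations, transported back to $z$, converge to a flag depending only on the limit shtuka and on $z$. We then show that these flags, for all $z$ together, determine the limit shtuka up to countably many choices. The two halves are combined in §5.

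## Notation

1. An isomorphism as in Conjecture 1.1 survives base change, so we assume that $F$ is algebraically closed. We fix a section $k\to O_{F^\flat}$ over $\overline{\mathbb F}_p$. It embeds $L=W(k)[1/p]$ in $F$.
2. We put $A_{\inf}=W(O_{F^\flat})$ and let $\xi$ generate the kernel of $A_{\inf}\to O_F$. A bar denotes the image under $A_{\inf}\to W(k)$. Frobenius is written $\varphi$, or $\sigma$ on Witt vectors of a field.
3. For $S=\operatorname{Spa}(R,R^+)$ over $\operatorname{Spd}O_F$, with pseudo-uniformizer $\varpi$ and untilt $S^\sharp$, we put $\mathcal Y_S=\operatorname{Spa}W(R^+)\setminus V([\varpi])$ and $Y_S=\mathcal Y_S\setminus V(p)$. We write $B^+(S)$ for the ring of functions on the completion along $S^\sharp$, and $L^+\mathcal G(S)=\mathcal G(B^+(S))$.
4. The letter $C$ denotes a complete algebraically closed non-archimedean field containing $k$.
5. We fix a maximal $L$-split torus of $G$ that is defined over $\mathbb Q_p$ and contains a maximal split torus. We choose it so that its apartment has a $\sigma$-stable alcove whose closure contains the facet of $\mathcal G$. We write $T$ for its centralizer, $\mathcal I$ for the Iwahori model, and $\widetilde W$ for the Iwahori–Weyl group. The sum of the positive roots is $2\rho_G$.
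6. We fix a finite Galois extension $K\subset F$ of $\mathbb Q_p$ splitting $T$, with group $\Gamma$. Let $\xi_K$ generate the kernel of $A_{\inf}\otimes_{\mathbb Z_p}O_K\to O_F$. For $\lambda\in X_*(T)$ put
$$t_\lambda=\mathrm{Nm}_{K/\mathbb Q_p}\,\lambda(\xi_K)\in\mathcal G(A_{\inf}[1/\xi]).$$
Then $\bar t_\lambda\in T(L)$ represents the translation $t^\lambda\in\widetilde W$. For $\omega\in X^*(T)$ we have
$$\omega(t_\lambda)=\prod_{\gamma\in\Gamma}\gamma(\xi_K)^{\langle\omega,\gamma\lambda\rangle}.\tag{0.1}$$
7. We let $\Lambda(\mu)\subset X_*(T)$ be the set of members of $\mu$ that are dominant for some Borel subgroup of $G_L$ containing $T$. The admissible set is $\mathrm{Adm}(\mu)=\{w: w\le t^\lambda\text{ for some }\lambda\in\Lambda(\mu)\}$.

## 2. Shtukas, local models and the ordinary locus

**Soft preamble to the section.** Our argument takes place near an ordinary shtuka. We need a normal form for these, and we need to know which formal neighborhoods contain one.

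**Technical preamble to the section.** In §2.1 we recall the two v-sheaves. In §2.2 we recall the structure of the ordinary locus, which is due to He and Nie [HN]. In §2.3 we produce ordinary deformations.

### 2.1. The two v-sheaves

The local model $\mathcal M_\mu$ is a closed, $L^+\mathcal G$-stable subsheaf of the Beilinson–Drinfeld Grassmannian. Its generic fiber is the Schubert variety of $\mu$. The open Schubert cell, which is the orbit of $t_\lambda$ for any $\lambda\in\mu$, is dense in $|\mathcal M_\mu|$. The special fiber is the v-sheaf attached to $\mathcal A_\mu$, the union of the closures of the orbits of the $\bar t_\lambda$ with $\lambda\in\Lambda(\mu)$. For these facts see [AGLR, §4 and Theorem 6.16]. Formal neighborhoods of closed points are open in $\mathcal M_\mu$ by [Gle24, Proposition 4.22].

An $S$-point of $\mathrm{Sht}_\mu(b)$ is a triple $(\mathcal P,\Phi,\rho)$; see [SW, §25.1] and [Gle21]. Here:

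- $\mathcal P$ is a $\mathcal G$-torsor on $\mathcal Y_S$.
- $\Phi:\varphi^*\mathcal P\dashrightarrow\mathcal P$ is an isomorphism away from the leg $S^\sharp$. It is meromorphic along the leg, with relative position in $\mathcal M_\mu$ at all geometric points.
- $\rho$ identifies $(\mathcal P,\Phi)$ with $(G,b\varphi)$ near $[\varpi]=0$.

In a trivialization we write $\Phi=g\varphi$, and then
$$\rho\,g=b\,\varphi(\rho).\tag{2.1}$$
This equation extends $\rho$ to the complement in $Y_S$ of the divisors $V(\varphi^i(\xi))$ with $i\ge0$. In the special fiber it extends $\rho$ to all of $Y_S$.

### 2.2. Ordinary points

Let $k'\supset k$ be algebraically closed, and put $\mathsf G=\mathcal G(W(k'))$ and $\mathsf I=\mathcal I(W(k'))$. We use the following results of He. They are recalled for general $G$ in [HR, §§5–6], and their proofs apply over any algebraically closed residue field.

- **(H1)** Every element of $\mathsf G\,\mathrm{Adm}(\mu)\,\mathsf G$ is $\sigma$-conjugate under $\mathsf G$ to an element of $\mathsf Iw\mathsf I$, for some $w\in\mathrm{Adm}(\mu)$ that is minimal in its coset $W_{\mathcal G}w$ [He16, §6].
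- **(H2)** If $w$ is $\sigma$-straight, all elements of $\mathsf Iw\mathsf I$ are $\sigma$-conjugate under $\mathsf I$ [He14, Proposition 4.5].
- **(H3)** The classes meeting $\mathsf G\,\mathrm{Adm}(\mu)\,\mathsf G$ are exactly those in $B(G,\mu)$. If $w$ is $\sigma$-straight, every class below $[\dot w]$ is represented by some $w'\le w$ [He16, Theorems A and B].

**Definition 2.1.** We call $\lambda\in\Lambda(\mu)$ *coherent* if no root takes both a positive and a negative value on the orbit $\Gamma\lambda$.

Let $P_\lambda\subset G_K$ be the parabolic whose roots are those with $\langle\alpha,\lambda\rangle\ge0$. If $\lambda$ is coherent, then $P=\bigcap_\gamma P_{\gamma\lambda}$ is the parabolic attached to the average of $\Gamma\lambda$, and it is defined over $\mathbb Q_p$. In that case all $\gamma\lambda$ are dominant for any Borel between $T_K$ and $P_K$, and $\bar t_\lambda$ has Newton point $\mu^\diamond$.

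**Lemma 2.2** (cf. [HN]). *If $g\in\mathsf G\,\mathrm{Adm}(\mu)\,\mathsf G$ has Newton point $\mu^\diamond$, then $g$ is $\sigma$-conjugate under $\mathsf G$ to $\bar t_\lambda$, where $\lambda$ is coherent and $t^\lambda$ is $\sigma$-straight.*

*Proof.* By (H1) we may assume $g\in\mathsf Iw\mathsf I$ with $w\in\mathrm{Adm}(\mu)$. The Iwahori double coset of $g\sigma(g)\cdots\sigma^{n-1}(g)$ has length $n\langle2\rho_G,\mu\rangle+O(1)$. On the other hand, this length grows at rate at most $\ell(w)$, and at a strictly smaller rate if $w$ is not straight. We have $\ell(w)\le\langle2\rho_G,\mu\rangle$, with equality only for the $t^\lambda$ with $\lambda\in\Lambda(\mu)$. Hence $w$ is a straight element $t^\lambda$, and (H2) applies.

The Newton point of $\bar t_\lambda$ is the average $\nu$ of $\Gamma\lambda$. Thus
$$\sum_\alpha|\langle\alpha,\nu\rangle|=2\langle2\rho_G,\mu\rangle=\frac1{|\Gamma|}\sum_\gamma\sum_\alpha|\langle\alpha,\gamma\lambda\rangle|.$$
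Equality in the triangle inequality means that $\lambda$ is coherent. ∎

A $\operatorname{Spa}(R,R^+)$-point of the special fiber of $\mathrm{Sht}_\mu(b)$ gives a $G$-isocrystal over $\operatorname{Spec}R$ by completion along $p=0$. Its Newton points are at most $\mu^\diamond$ by (H3). By semicontinuity [RR, Theorem 3.6], the ordinary locus is therefore open in the special fiber.

By Lemma 2.2, an ordinary $C$-point has a trivialization over $W(C)$ in which $\Phi=\bar t_\lambda\varphi$, with $\lambda$ coherent. We then say that it has *type* $\lambda$.

### 2.3. Ordinary deformations

**Lemma 2.3.** *Suppose that $x\in X_\mu(b)(k)$ has a representative $h\in G(L)$ with $h^{-1}b\sigma(h)\in\mathsf Iw\mathsf I$, where $w\le t^\lambda$ and $\lambda$ is coherent. Then the formal neighborhood of $x$ contains an ordinary point.*

*Proof.* We may assume $h=1$. Choose a reduced expression $t^\lambda=s_1\cdots s_l\tau$, with $\ell(\tau)=0$, and a subword giving $w$. Then $b=i_1q_1\cdots q_l\dot\tau i_2$ with $i_1,i_2\in\mathsf I$, where $q_r=\dot s_r$ for the letters of the subword and $q_r=1$ for the others.

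Fix $C$ and a pseudo-uniformizer $\varpi$. For each omitted letter $s_r$, replace $q_r$ by a $W(O_C)$-point of the parahoric group scheme of type $s_r$ with two properties: it is congruent to $1$ modulo $[\varpi]$, and it does not lie in $\mathcal I(W(C))$. Such a point exists because this group scheme is smooth with connected fibers.

We obtain $g\in G(W(O_C)[1/p])$ with $g\equiv b$ modulo $[\varpi]$. Over $W(C)$ it lies in the Iwahori double coset of $t^\lambda$, and at every point of $\operatorname{Spec}O_C$ it lies in the closure of that coset. Put
$$\rho_n=b\,\varphi(b)\cdots\varphi^{n-1}(b)\,\bigl(g\,\varphi(g)\cdots\varphi^{n-1}(g)\bigr)^{-1}.$$
In a faithful representation, the entries of $\rho_{n+1}-\rho_n$ lie in $[\varpi^{p^n}]\,p^{-O(n)}W(O_C)$. So $\rho_n$ converges to a solution $\rho$ of (2.1).

The pair $(g,\rho)$ defines a map from $\operatorname{Spd}O_C$ to the special fiber of $\mathrm{Sht}_\mu(b)$, with reduction $x$. Its generic point is ordinary by (H2). ∎

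**Proposition 2.4.**

1. *If $B(G,\mu)$ has a $\mu$-ordinary element, then for every $b\in B(G,\mu)$ the formal neighborhood of some $x\in X_\mu(b)(k)$ contains an ordinary point.*
2. *If $G$ is split or $\mathcal G$ is very special, this holds for every $x$.*

*Proof.* (1) By (H3) and Lemma 2.2, the $\mu$-ordinary class is $[\bar t_\lambda]$, with $\lambda$ coherent and $t^\lambda$ straight. By (H3) again, $[b]$ is represented by some $w\le t^\lambda$. Apply Lemma 2.3.

(2) By (H1), every $x$ has a representative $h$ with $h^{-1}b\sigma(h)\in\mathsf Iw\mathsf I$, where $w\in\mathrm{Adm}(\mu)$ is a minimal coset representative. If $G$ is split, every $\lambda\in\Lambda(\mu)$ is coherent, and Lemma 2.3 applies.

If $\mathcal G$ is very special, the minimal coset representatives in $\mathrm{Adm}(\mu)$ have a unique maximal element. It is $t^\lambda$, where $\lambda$ is dominant or antidominant, according to sign conventions, for the Weyl chamber determined by the base alcove. That chamber is $\sigma$-stable, so it comes from a Borel over $\mathbb Q_p$. Hence $\lambda$ is coherent, and Lemma 2.3 applies again. ∎

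## 3. Vertical discs

**Soft preamble to the section.** A non-minuscule local model contains copies of $B_{\mathrm{dR}}^+/\mathrm{Fil}^2$. These contain discs that functions cannot see, and the discs do not collapse in characteristic $p$.

**Technical preamble to the section.** The first assertion is Lemma 3.1, which is proved by a standard argument from Tate–Sen theory. The second is Proposition 3.3. Only this section uses that the cocharacter is not minuscule.

### 3.1. Functions on $B_{\mathrm{dR}}^+/\mathrm{Fil}^2$

Let $C^\sharp$ be a complete algebraically closed extension of $\mathbb Q_p$. Regard $\mathbb B_2=B^+_{\mathrm{dR}}/\mathrm{Fil}^2$ as a v-sheaf over $\operatorname{Spd}C^\sharp$. Its subsheaf $\mathrm{Fil}^1\mathbb B_2$ is the diamond of an affine line.

**Lemma 3.1.** *Let $D\subset\mathrm{Fil}^1\mathbb B_2$ be a closed disc around $0$, and let $\mathcal U\subset\mathbb B_2$ be an open subsheaf containing $D$. Every map $\mathcal U\to(\mathbb P^d_{C^\sharp})^\diamondsuit$ over $\operatorname{Spd}C^\sharp$ is constant on $D$.*

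*Proof.* The restriction to $D$ is a map of rigid spaces [SW, Proposition 10.2.3]. By the identity principle, it suffices to show that it is constant near $0$. We translate by $1$ and use affine coordinates on the target. We must then show that a function $f$ defined near $1\in\mathbb B_2$ is constant on a small disc in $1+\mathrm{Fil}^1\mathbb B_2$.

Let $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ and $\vartheta=[\epsilon]-1$, a generator of $\mathrm{Fil}^1$. Let $\mathbb T_m$ be the unit circle with coordinate $Z^{1/p^m}$, and let $\mathbb T_\infty$ be the perfectoid limit. Consider
$$\psi:\mathbb T_\infty\times\mathbb A^1\to\mathbb B_2,\qquad(Z^\flat,u)\mapsto[Z^\flat](1+u\vartheta).$$
For $a\in\mathbb Z_p$ we have $[\epsilon]^a=1+a\vartheta$ in $\mathbb B_2$. Therefore
$$\psi(\epsilon^aZ^\flat,0)=\psi(Z^\flat,a).\tag{3.1}$$

The function $\psi^*f$ is defined on some $\mathcal W\times\{|u|\le|p^n|\}$. Here $\mathcal W$ is the preimage of a rational neighborhood $\mathcal W_m$ of $1\in\mathbb T_m$, and we may take $n\ge m\ge1$. We have a decomposition of Banach spaces
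$$\mathcal O(\mathcal W)=\widehat{\bigoplus_r}\,Z^r\,\mathcal O(\mathcal W_m),\qquad r\in\mathbb Z[1/p]\cap[0,p^{-m}).$$
The group $p^n\mathbb Z_p$ acts on each summand through a character of finite order.

The analogous decomposition for the $p$-power roots of $1+u$ shows that functions on the diamond $\mathcal W\times\{|u|\le|p^n|\}$ are the usual convergent power series. So we can write $\psi^*f=\sum_if_iu^i$ with $f_i\in\mathcal O(\mathcal W)$. By (3.1),
$$a^*f_0=\sum_if_ia^i\qquad(a\in p^n\mathbb Z_p).$$
Project this identity to any summand. The left side becomes a locally constant function of $a$, and the right side remains a convergent power series in $a$. Hence all projections of $f_i$ vanish for $i\ge1$, so $f_i=0$. Setting $Z^\flat=1$ shows that $f(1+u\vartheta)$ is constant. ∎

### 3.2. Discs in the local model

**Definition 3.2.** Let $\mathbb N_\infty=\mathbb N\cup\{\infty\}$. A *test sequence over $C$* is the affinoid perfectoid space $S=\underline{\mathbb N_\infty}\times\operatorname{Spa}C$ together with a map to $\operatorname{Spd}O_F$ over $\operatorname{Spd}k$. We require that $\infty$ maps to the special fiber and that every $j\in\mathbb N$ maps to the generic fiber. A *tail* of $S$ is obtained by discarding finitely many $j$.

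**Proposition 3.3.** *Let $\mu'$ be non-minuscule, let $U\subset\mathcal M_{\mu'}$ be open, and let $U_0$ be a non-empty open subsheaf of the special fiber of $U$. There are a field $C$ and an uncountable set $\Sigma\subset U_0(C)$ with the following property.*

*Let $v,v'\in\Sigma$, and let $S$ be a test sequence over any extension of $C$. On a tail of $S$ there are maps $v_\bullet,v'_\bullet:S\to U$ with $v_\infty=v$ and $v'_\infty=v'$, such that every map $U_F\to(\mathbb P^d_F)^\diamondsuit$ takes the same value at $v_j$ and $v'_j$ for all finite $j$ in the tail.*

*Proof.* **Step 1: a base point.** Fix $C$. The base change of $U_0$ is a non-empty open subset of the analytification of $\mathcal A_{\mu',C}$. It therefore contains a $C$-point of the Zariski dense union of the open orbits. Write this point as $h_0\bar t_\lambda$, with $h_0\in\mathcal G(W(C))$ and $\lambda\in\Lambda(\mu')$.

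**Step 2: a root group.** Choose a Borel of $G_L$ containing $T$ for which $\lambda$ is dominant. Since $\mu'$ is not minuscule, the highest root $\alpha$ of some irreducible component of the absolute root system satisfies $\langle\alpha,\lambda\rangle\ge2$.

Let $L'\subset F$ be the field of definition of $\alpha$ over $L$. The conjugates of $\alpha$ are the highest roots of distinct components, so their root groups form a subgroup $\mathrm{Res}_{L'/L}\mathbb G_a\subset G_L$. By [BT, §§4.3, 4.6], after rescaling its coordinate, this inclusion extends to a closed immersion
$$u_\alpha:\mathrm{Res}_{O_{L'}/W(k)}\mathbb G_a\hookrightarrow\mathcal G_{W(k)}.$$

For each $L$-embedding $\tau:L'\to F$, let $\xi_\tau$ generate the kernel of the induced map $A_{\inf}\otimes_{W(k)}O_{L'}\to O_F$. Write $\xi'$ for $\xi_\tau$ when $\tau$ is the inclusion. By (0.1), the element $\alpha(t_\lambda)$ is a unit times $\prod_\tau\xi_\tau^{\langle\tau\alpha,\lambda\rangle}$. All exponents are non-negative, so $\alpha(t_\lambda)$ is integral and divisible by $\xi'^2$.

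Define a v-sheaf over $\operatorname{Spd}O_F$ by
$$\mathbb B(S)=\bigl(B^+(S)\otimes_{W(k)}O_{L'}\bigr)/\xi'^2.$$
Its generic fiber is $\mathbb B_2$. Multiplication by $\xi'$ embeds the affine line $S\mapsto\mathcal O(S^\sharp)$ in $\mathbb B$, and on the generic fiber the image is $\mathrm{Fil}^1\mathbb B_2$. The formula
$$c(w)=t_\lambda\,u_\alpha(w/\xi'^2)=u_\alpha\bigl(\alpha(t_\lambda)\,w/\xi'^2\bigr)\,t_\lambda$$
defines a map $c:\mathbb B\to\mathcal M_{\mu'}$. Indeed, the first expression shows that the class of $c(w)$ depends only on $w$ modulo $\xi'^2$. The second shows that it lies in the $L^+\mathcal G$-orbit of $t_\lambda$.

**Step 3: the set $\Sigma$.** In the special fiber, $\bar\xi'$ is a uniformizer of $L'$. Since $u_\alpha$ is a closed immersion, the map $s\mapsto h_0\,c(\xi's)$ is injective on $C$. Choose a pseudo-uniformizer $\varpi\in C$ such that the closed disc $|s|\le|\varpi|$ maps into $U_0$. Let $\Sigma$ be the image of the set of $C$-points of this disc.

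**Step 4: spreading out.** Let $S$ be a test sequence. To ease notation, call its field $C$ again. The local ring of $S^\sharp$ at $\infty$ is henselian with residue field $C$. The ring $B^+(S)$ is $\xi$-adically complete and surjects onto $W(C)$. Since $\mathcal G$ is smooth and affine, $h_0$ lifts to some $h\in L^+\mathcal G(S)$ on a tail.

Let $\mathcal U\subset\mathbb B_S$ be the preimage of $U$ under $h\cdot c$. Let $D_S\subset\mathbb B_S$ be the relative disc $\{\xi's:|s|\le|\varpi^\sharp|\}$. The set $|D_S|\setminus|\mathcal U|$ is quasicompact, and its image in $\mathbb N_\infty$ misses $\infty$. That image is therefore finite, so $D_S\subset\mathcal U$ on a tail.

Let $v$ and $v'$ correspond to $s,s'\in C$. Define $v_\bullet$ and $v'_\bullet$ by applying $h\cdot c$ to the sections $\xi's^\sharp$ and $\xi's'^\sharp$ of $D_S$. For each finite $j$, Lemma 3.1 applied to $D_j\subset\mathcal U_j$ gives the claim. ∎

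## 4. Limits of Hodge lines

**Soft preamble to the section.** Near an ordinary shtuka, the inverse of Frobenius contracts a residue disc in a flag variety. If the leg is close to $p=0$ and we transport the Hodge filtration away from it, the result forgets almost everything except the limiting shtuka.

**Technical preamble to the section.** In §4.1 we encode the Hodge filtration by a line. In §4.2 we construct test sequences along Frobenius orbits. The limit is computed in §4.3, and §4.4 shows that it nearly determines the shtuka.

The flag that appears is a pointwise version of de Jong's reverse slope filtration [dJ, §5]. Proposition 4.5 is in the spirit of the description of meromorphic bundles by filtrations due to Gleason, Ivanov and Zillinger [GIZ]. We give direct proofs of what we need.

### 4.1. The Hodge line

For $\lambda\in X_*(T)$ in the class $\mu$, put $\chi_\lambda=\sum_{\langle\alpha,\lambda\rangle>0}\alpha$. These characters form one Weyl orbit. Let $V$ be the irreducible representation of $G_K$ having them as extreme weights, and fix an $O_K$-lattice $V^\circ$ stable under $\mathcal G_{O_K}$.

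The $\chi_\lambda$-weight space is a line with stabilizer $P_\lambda$. Moreover, $\chi_\lambda$ is the unique weight of $V$ at which $\langle-,\lambda\rangle$ is maximal. Put
$$d_\gamma=\max_\omega\,\langle\omega,\gamma\lambda\rangle,\qquad\delta=\prod_{\gamma\in\Gamma}\gamma(\xi_K)^{d_\gamma},$$
where $\omega$ runs over the weights of $V$. These quantities do not depend on $\lambda$. If $\lambda$ is coherent, then $d_\gamma=\langle\chi_\lambda,\gamma\lambda\rangle$ for all $\gamma$, and hence $\delta=\chi_\lambda(t_\lambda)$.

A shtuka over $S$ gives a vector bundle $\mathcal E=\mathcal P\times^{\mathcal G}V^\circ$ on $\mathcal Y_S\otimes_{\mathbb Z_p}O_K$. We let $\varphi$ act $O_K$-linearly and identify $S^\sharp$ with $V(\xi_K)$. Put
$$\Psi=\delta\,\Phi^{-1}:\mathcal E\dashrightarrow\varphi^*\mathcal E.$$
Pole bounds of the following kind are familiar from [HV]; see [LRVW] for v-sheaf local models.

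**Lemma 4.1.** *The map $\Psi$ has no pole, and its restriction to $S^\sharp$ has rank at most one.*

*Proof.* Both assertions are closed conditions on the relative position $g$, and both are invariant under $L^+\mathcal G$ on either side. The open Schubert cell is dense in $\mathcal M_\mu$, so it suffices to take $g=t_\lambda$ in the generic fiber. There $\delta t_\lambda^{-1}$ acts on the $\omega$-weight space by
$$\prod_\gamma\gamma(\xi_K)^{d_\gamma-\langle\omega,\gamma\lambda\rangle}.\tag{4.1}$$
This is regular, and it is divisible by $\xi_K$ unless $\omega=\chi_\lambda$. ∎

Let $\mathrm{Sht}^\circ\subset\mathrm{Sht}_\mu(b)$ be the open subsheaf on which $\Psi|_{S^\sharp}$ vanishes nowhere. On the generic fiber, $\varphi(\rho)$ is an isomorphism near $S^\sharp$. So the image of $b\,\varphi(\rho)\,\Psi|_{S^\sharp}$ is a line subbundle of $V\otimes_K\mathcal O_{S^\sharp}$. This defines
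$$\mathrm{Hod}:\mathrm{Sht}^\circ_F\to\mathbb P(V)_F^\diamondsuit.$$

For coherent $\lambda$, let $e\in V^\circ$ be a primitive vector of weight $\chi_\lambda$, and put $\Delta=\bar\delta\,\bar t_\lambda^{-1}$. The proof of Lemma 4.1 applies to $\bar t_\lambda\in\mathcal M_\mu$ and shows that $\Delta$ is integral. We have $\Delta e=e$. In particular, $\mathrm{Sht}^\circ$ contains the ordinary locus.

### 4.2. Moving the leg

Let $z$ be a classical point of $Y_C\otimes_{\mathbb Q_p}K$. This is an untilt $C_z$ of $C$ with an embedding $K\to C_z$. We normalize absolute values by $|p|=1/p$.

Let $z_i$ be the point whose ideal is obtained from that of $z$ by applying $\varphi^i$. As $i\to\infty$, these points tend to $p=0$. We identify $C_{z_i}$ with $C_z$ by Frobenius, and we write
$$f[i]=(\varphi^{-i}f)(z)\in C_z$$
for the value of a function $f$ at $z_i$. Thus $\varphi(f)[i]=f[i-1]$.

We say that a test sequence is *directed by $z$* if its leg $V(\xi_K)$ at $j$ is $z_{n_j}$, with $n_j\to\infty$.

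**Lemma 4.2.** *After enlarging $C$, there is a test sequence directed by $z$.*

*Proof.* The field $C_{z_n}$ receives $K$, and it receives $L$ through $W(k)\to W(O_C)$. The two embeddings agree on $K\cap L$ exactly when $n$ lies in a certain arithmetic progression $(n_j)$. For these $n$ we get embeddings $KL\to C_{z_n}$. After enlarging $C$ countably many times and completing, all of them extend to continuous embeddings of $F$.

Tilting gives $k$-linear maps $\iota_j:O_{F^\flat}\to O_C$. The absolute value of $\iota_j(p^\flat)$ is $r^{p^{n_j}}$ for a fixed $r<1$. So for each $a\in O_{F^\flat}$, the sequence $\iota_j(a)$ converges to the residue class of $a$ in $k\subset O_C$. Hence the $\iota_j$ define a continuous map $O_{F^\flat}\to\mathrm{Cont}(\mathbb N_\infty,O_C)$, which is the required test sequence. ∎

### 4.3. The limit

Fix a faithful representation $V_0$ of $G_K$ with a basis of $T$-weight vectors. Fix also an integer $m\ge1$. It will be specified in §4.4 and depends only on the group-theoretic data.

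Let $a=(\mathcal P,\Phi,\rho)$ be an ordinary $C$-point of type $\lambda$. The local ring of $\mathcal Y_C$ at $p=0$ is the extended integral Robba ring. It is a henselian discrete valuation ring with completion $W(C)$ [KL, §4.2]. Since $\mathcal P$ is smooth, the trivialization of §2.2 can be approximated to any precision by one defined near $p=0$.

We choose such a trivialization in which $g=\bar t_\lambda\kappa$, with $\kappa\equiv1$ modulo $p^m$ at all points near $p=0$, on both $V^\circ$ and $V_0$. For $z$ near $p=0$ we then have
$$\Psi[i]\equiv\Delta[i]\pmod{p^m}\qquad(i\ge0).\tag{4.2}$$

We use the norm defined by $V^\circ$, and the distance $\|v\wedge v'\|/(\|v\|\,\|v'\|)$ on $\mathbb P(V)(C_z)$. Let $\mathcal D$ be the set of integral vectors congruent to $e$ modulo the maximal ideal of $O_{C_z}$. By (4.2), each $\Psi[i]$ preserves $\mathcal D$. Put $Q_N=\Psi[1]\cdots\Psi[N]$.

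**Lemma 4.3.** *As $N\to\infty$, the line spanned by $Q_Nv$ converges, uniformly in $v\in\mathcal D$, to a line $\ell_a(z)$ independent of $v$. This line is spanned by a vector congruent to $e$ modulo $p^m$.*

*Proof.* Among any $[K\cap L:\mathbb Q_p]$ consecutive values $\bar\xi_K[i]$, one has the absolute value of a uniformizer of $K$. By (4.1), a long product of consecutive $\Delta[i]$ is therefore arbitrarily small on all weight spaces except the line $C_ze$.

So there is an $N_0$ such that the exterior square of any product of $N_0$ consecutive $\Delta[i]$ vanishes modulo $p$. By (4.2) the same holds for the $\Psi[i]$. Hence $\|\wedge^2Q_N\|\to0$.

For $v,v'\in\mathcal D$, the vectors $Q_Nv$ and $Q_Nv'$ have norm one. Their distance is thus at most $\|\wedge^2Q_N\|$. The sets $Q_N\mathcal D$ are nested, so they shrink to a single line. Finally, $Q_Ne\equiv e$ modulo $p^m$ for all $N$. ∎

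We put
$$H_a(z)=\rho(z)\,\ell_a(z)\in\mathbb P(V)(C_z).$$
This construction is compatible with enlarging $C$.

**Proposition 4.4.** *Let $a$ be an ordinary $C$-point, and let $z$ be sufficiently near $p=0$, in terms of $a$ alone. Let $S$ be a test sequence directed by $z$, over an extension of $C$. Let $a_\bullet:S\to\mathrm{Sht}^\circ$ satisfy $a_\infty=a$. Then*
$$\lim_{j\to\infty}\ b[1]^{-1}\cdots b[n_j]^{-1}\,\mathrm{Hod}(a_j)=H_a(z).$$

*Proof.* Our trivialization gives a basis of $\mathcal E_\infty$ on an affinoid neighborhood $\mathcal N$ of $p=0$. Functions on $\underline{\mathbb N_\infty}\times\mathcal N$ are convergent sequences of functions on $\mathcal N$. Lift the basis to sections of $\mathcal E$ over this space. On a tail, the lifts again form a basis.

Write $\Psi_j$, $g_j$ and $\rho_j$ for the resulting matrices. By Lemma 4.1, the $\Psi_j$ are regular and converge uniformly to $\Psi$ on the neighborhood of $p=0$ where the basis and its Frobenius pullback are both defined. We take $z$ in this neighborhood. Then:

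- **(a)** For fixed $i$, we have $\Psi_j[i]\to\Psi[i]$.
- **(b)** For large $j$, the entries of $\Psi_j-\Psi$ are topologically nilpotent. Hence $\Psi_j[i]$ is integral and preserves $\mathcal D$ for *all* $i\ge0$.
- **(c)** We have $\rho_j[0]\to\rho[0]$. Indeed, the legs tend to $p=0$, so on a tail (2.1) extends the framing of the whole family across $z$.

Fix $j$ large and put $n=n_j$. By (b) and Lemma 4.1, the image of $\Psi_j[n]$ is spanned by $\Psi_j[n]e$. So $\mathrm{Hod}(a_j)$ is spanned by
$$b[n]\,\rho_j[n-1]\,\Psi_j[n]\,e.$$
For $i<n$ there is no pole at $z_i$, and (2.1) reads
$$b[i]^{-1}\rho_j[i]=\rho_j[i-1]\,g_j[i]^{-1}.$$
Moreover, $g_j[i]^{-1}$ is a non-zero multiple of $\Psi_j[i]$. The line in the statement is therefore spanned by
$$\rho_j[0]\,\Psi_j[1]\cdots\Psi_j[n]\,e.$$

Now fix $N$. For large $j$, the vector $v_j=\Psi_j[N+1]\cdots\Psi_j[n_j]\,e$ lies in $\mathcal D$ by (b). By (a), the distance between $\Psi_j[1]\cdots\Psi_j[N]\,v_j$ and $Q_Nv_j$ tends to $0$. The distance from $Q_Nv_j$ to $\ell_a(z)$ is at most $\|\wedge^2Q_N\|$. Let $j\to\infty$, then let $N\to\infty$, and use (c). ∎

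### 4.4. Recovering the shtuka

**Proposition 4.5.** *Let $a$ be an ordinary $C$-point of type $\lambda$. There are only countably many ordinary $C$-points $a'$ of type $\lambda$ such that $H_{a'}(z)=H_a(z)$ for all $z$ sufficiently near $p=0$.*

*Proof.* Let $a'$ be such a point, and mark its data with primes. The isomorphism $h=\rho'^{-1}\rho$ of torsors over $Y_C$ commutes with Frobenius. In our trivializations this means
$$h[i]=g'[i]\,h[i-1]\,g[i]^{-1}.\tag{4.3}$$
The main point is to show that $h$ is meromorphic at $p=0$.

**Step 1: from lines to flags.** The line $Ke$ defines a $\mathbb Q_p$-point $o$ of $\mathrm{Res}_{K/\mathbb Q_p}\mathbb P(V)$. Its stabilizer is the parabolic $P=\bigcap_\gamma P_{\gamma\lambda}$, so its orbit $G/P$ is closed.

Apply Lemma 4.3 to $z_i$, simultaneously for all embeddings of $K$ into its residue field. This shows that
$$\mathfrak f_i=\lim_{N\to\infty}g[i+1]^{-1}\cdots g[N]^{-1}o$$
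exists in $(G/P)(C_z)$ and is congruent to $o$ modulo $p^m$. By construction $g[i]\,\mathfrak f_{i-1}=\mathfrak f_i$. Our hypothesis says that $h[i]\,\mathfrak f_i=\mathfrak f'_i$ for all $i\ge0$, provided $z$ is near $p=0$.

**Step 2: reduction to $P$.** Let $\mathsf K\subset G(C_z)$ be the stabilizer of the lattice spanned by the weight basis of $V_0$. Write $t_i=\bar t_\lambda[i]$. The norms of $t_i^{\pm1}$ on $V_0$ are bounded independently of $i$, $z$ and $C$.

The unipotent radical opposite to $P$ maps isomorphically onto an open neighborhood of $o$. So for $m$ large, every point of $G/P$ congruent to $o$ modulo $p^m$ has the form $n\cdot o$, with $n\in\mathsf K$ and $t_i^{-1}nt_i\in\mathsf K$ for all $i$. This is our choice of $m$.

Write $\mathfrak f_i=n_io$ and $\mathfrak f'_i=n'_io$ in this way. The element $n_i^{-1}g[i]\,n_{i-1}$ fixes $o$, so it lies in $P$. It equals $t_i\kappa_i$, where
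$$\kappa_i=(t_i^{-1}n_i^{-1}t_i)\,\kappa[i]\,n_{i-1}\in P\cap\mathsf K.$$
The same holds for $a'$. The elements $h_i=n_i'^{-1}h[i]\,n_i$ also lie in $P$, and (4.3) becomes
$$h_i=t_i\,\bigl(\kappa'_i\,h_{i-1}\,\kappa_i^{-1}\bigr)\,t_i^{-1}.$$

**Step 3: meromorphy.** Every root $\beta$ of $P$ satisfies $\langle\beta,\gamma\lambda\rangle\ge0$ for all $\gamma$, so $|\beta(t_i)|\le1$ by (0.1). Conjugation by $t_i$ therefore does not increase the operator norm of an element of $P$ on $V_0$. Elements of $\mathsf K$ are isometries. It follows that
$$\|h[i]\|\le\|h[0]\|\qquad(i\ge0).$$

Let $z$ range over a compact annulus near $p=0$ that contains a fundamental domain for Frobenius. The entries of $h$ are bounded there, and the points $z_i$ exhaust the classical points near $p=0$. So there is an $N$ such that the entries of $h$ are bounded by $|p|^{-N}$ at all of these points.

By the maximum principle, their Gauss norms satisfy the same bound. An element of the extended Robba ring with bounded Gauss norms lies in the bounded Robba ring [KL, §5.2]. Hence $h$ is meromorphic at $p=0$.

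**Step 4: counting.** Complete along $p=0$, and use the trivializations in which both Frobenii equal $\bar t_\lambda\varphi$. Then $h$ becomes an element of
$$J=\{j\in G(W(C)[1/p]):j\,\bar t_\lambda=\bar t_\lambda\,\sigma(j)\}.$$
This is the group of $\mathbb Q_p$-points of a reductive group, and it does not depend on $C$ [RZ, 1.12–1.16]. The subgroup $J_0=J\cap\mathcal G(W(C))$ is open, so it has countable index.

Suppose that $a'$ and $a''$ give the same class in $J_0\backslash J$. Then $\rho''^{-1}\rho'$ is meromorphic at $p=0$ and is an isomorphism over the completed local ring. It therefore extends to an isomorphism of framed shtukas, and $a'=a''$. ∎

## 5. Proof of the main theorem

*Proof of Theorem 1.4.* Since $\mathrm{Sht}^\circ$ contains the ordinary locus, we may replace $U$ by $f^{-1}(\mathrm{Sht}^\circ)$. Let $U_0$ be the preimage of the ordinary locus. It is non-empty, and it is open in the special fiber of $U$. Take $C$ and $\Sigma$ as in Proposition 3.3. There are finitely many types, so after passing to an uncountable subset of $\Sigma$ we may assume that all points of $f(\Sigma)$ have the same type.

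Let $v,v'\in\Sigma$, and let $z$ be a classical point sufficiently near $p=0$. By Lemma 4.2, there is a test sequence $S$ directed by $z$ over an extension of $C$. Apply Proposition 3.3 to $S$ and to the map $\mathrm{Hod}\circ f$. On a tail, it gives maps $v_\bullet,v'_\bullet:S\to U$ with limits $v$ and $v'$, such that
$$\mathrm{Hod}(f(v_j))=\mathrm{Hod}(f(v'_j))$$
for all finite $j$. Proposition 4.4 then gives $H_{f(v)}(z)=H_{f(v')}(z)$. Both sides are defined over $C_z$, so the equality holds before enlarging $C$.

This applies to every $z$ near $p=0$. By Proposition 4.5, the set $f(\Sigma)$ is countable. Since $\Sigma$ is uncountable, some fiber of $f|_\Sigma$ is uncountable. ∎

*Proof of Theorem 1.2.* Let $x$ be a point whose formal neighborhood contains an ordinary point. Suppose that there is an isomorphism as in Conjecture 1.1. Its inverse gives an injective morphism
$$\widehat{\mathcal M_\mu}_{/y}\longrightarrow\mathrm{Sht}_\mu(b).$$
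The source is open in $\mathcal M_\mu$, and the image meets the ordinary locus. Since $\mu$ is not minuscule, this contradicts Theorem 1.4. Both assertions now follow from Proposition 2.4. ∎
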